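# Every graph is determined by each of its token graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

The token graph $F_k(G)$ has as vertices the $k$-subsets of $V(G)$, two being adjacent when their symmetric difference is an edge of $G$. Fabila-Monroy, Flores-Peñaloza, Huemer, Hurtado, Urrutia and Wood conjectured that $F_k(G)\cong F_k(H)$ implies $G\cong H$. Luo and Hu recently proved the case $k=2$. We prove all remaining cases, $3\le k\le |G|-3$. For connected graphs in this range we also describe every isomorphism between token graphs.

## 1. Introduction

Graphs are finite and simple, and $|G|$ is the order of $G$.

**Conjecture** [4]. If $1\le k<|G|$ and $F_k(G)\cong F_k(H)$, then $G\cong H$.

We have $F_1(G)\cong G$, and taking complements gives $F_k(G)\cong F_{|G|-k}(G)$.

### Previous results

- Jacob, Goddard and Laskar [7] studied the case $k=2$. Luo and Hu [9] settled it: for graphs of order at least three, $F_2(G)\cong F_2(H)$ implies $G\cong H$. They also determined $\operatorname{Aut}F_2(G)$ for connected $G$ of order at least five.
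- For general $k$, Fabila-Monroy and Trujillo-Negrete [6] proved reconstruction for connected graphs with no induced 4-cycle or diamond.
- Luo [8] proved the conjecture when every two nonadjacent vertices have at least five common neighbours, and hence for almost every graph.

Token graphs can have automorphisms that do not come from the underlying graph. Vertices $v,v'$ of a connected graph $H$ are *twins* if they have the same neighbours outside $\{v,v'\}$. They form a *twin cut* if, in addition, $H-\{v,v'\}$ is disconnected. Given a twin cut and a union $\mathcal U$ of components of $F_{l-1}(H-\{v,v'\})$, the associated *switch* exchanges $T\cup\{v\}$ with $T\cup\{v'\}$ for all $T\in\mathcal U$ and fixes all other $l$-sets.

Switches were introduced in [3]. They are automorphisms of $F_l(H)$, since on each edge they act as the identity or as the transposition $(v\,v')$. Fabila-Monroy, Gómez-Galicia and Trujillo-Negrete [5] showed that one way in which an isomorphism can change the type of a 4-cycle, a *twist*, can always be undone by switches.

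### New results

**Theorem A.** Let $G,H$ be graphs and let $3\le k\le |G|-3$. If $F_k(G)\cong F_k(H)$, then $G\cong H$.

Together with [9], this proves the conjecture. The proof of Theorem A does not depend on [9]. It rests on the following result.

**Theorem B.** Let $G,H$ be connected graphs of orders $n,m$, with $2\le k\le n-2$ and $2\le l\le m-2$. Assume that
$$3\le l\le m-3,\qquad\text{or}\qquad m\le5\text{ and }H\not\cong C_4. \tag{$*$}$$
For every isomorphism $\varphi:F_k(G)\to F_l(H)$ there are an isomorphism $\pi:G\to H$ and a product $\theta$ of switches such that either

- $l=k$ and $\varphi(A)=\theta(\pi(A))$ for all $A$, or
- $l=n-k$ and $\varphi(A)=\theta(V(H)\setminus\pi(A))$ for all $A$.

**Corollary C.** Let $G$ be connected of order $n$, and let $3\le k\le n-3$. Then $\operatorname{Aut}F_k(G)$ is generated by $\operatorname{Aut}G$, the switches and, if $n=2k$, complementation. Its order is
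$$\epsilon\,|\operatorname{Aut}G|\prod_P2^{\,s_P-1}.$$
Here $P$ runs over the twin cuts, $s_P$ is the number of components of $F_{k-1}(G-P)$, and $\epsilon$ is $2$ if $n=2k$ and $1$ otherwise. In particular, if $G$ is 3-connected, the group is $\operatorname{Aut}G$ when $n\ne2k$ and $\operatorname{Aut}G\times\mathbb Z_2$ when $n=2k$.

### Method

We adapt the idea by which Capitelli and Minian [2] reconstruct a graph from its complex of discrete Morse functions. In their setting, two directed edges can be incompatible in two ways. If an isomorphism confuses the two, the error propagates along the graph until it reaches a place where it is impossible. Once this is excluded, vertices are recovered as sources of directed edges.

Our directed edges are token moves. We propagate a misidentified 4-cycle by sliding the other tokens (Section 3), and obtain a contradiction when two of them touch it (Section 4). This is the main new step, and it is where the third token is needed. After removing twists (Section 5), we recover sources and targets from the incompatibility relation (Section 6). Section 7 treats disconnected graphs.

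## 2. Preliminaries

Vertices of $F_k(G)$ are *configurations*. The *state* of a vertex of $G$ in a configuration is *occupied* (by a token) or *empty*. We write $R+ab$ for the disjoint union $R\cup\{a,b\}$, and $R-y$ for $R\setminus\{y\}$. Adjacency is written $\sim$.

An edge $AB$ has *label* $A\triangle B$. Directed from $A$ to $B$, it is a *move* $s\to t$, with *source* $s\in A$ and *target* $t\in B$. Two distinct edges at $A$ are *compatible* if their labels are disjoint. Otherwise they *conflict*. Directed away from $A$, conflicting moves have the same source or the same target, but not both.

Configurations $A,B$ are *near* if $|A\setminus B|=1$ and *far* if $|A\setminus B|=2$. Distinct configurations with a common neighbour are near or far. Edges $AB,AC$ are compatible exactly when $B,C$ are far.

Write $\operatorname{cn}$ for the number of common neighbours of two vertices of a graph. The next two facts follow directly from the definitions; see also [5, Lemma 5].

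**(N)** The common neighbours of a near pair $T+p,\ T+q$ correspond bijectively to the common neighbours $r$ of $p,q$. The vertex $r$ gives $T+r$ if $r\notin T$, and $T-r+pq$ if $r\in T$. Two of these configurations are near if the corresponding vertices have the same state in $T$, and far otherwise.

**(F)** Consider a far pair $R+ac,\ R+bd$. It has the common neighbours $R+bc,\ R+ad$ if $ab,cd$ are edges, the common neighbours $R+ab,\ R+cd$ if $ad,bc$ are edges, and no others. Thus $\operatorname{cn}\in\{0,2,4\}$, and $\operatorname{cn}=4$ exactly when all four edges between $\{a,c\}$ and $\{b,d\}$ are present. The common neighbours come in far pairs, called *partners*, and non-partners are near. In particular, a far pair with two near common neighbours has $\operatorname{cn}=4$.

A *square* is a 4-cycle of $F_k(G)$, not necessarily induced. Its *diagonals* are its two pairs of opposite vertices. There are three types.

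- **Product:** both diagonals are far. The square has the *standard form* $(R+ac,R+bc,R+bd,R+ad)$, where $ab,cd$ are disjoint edges. Opposite sides carry the same move. Two compatible edges lie in a unique product square.
- **Twisted:** exactly one diagonal is far. That diagonal has $\operatorname{cn}=4$.
- **Circular:** both diagonals are near. By (N), the square is $(S+z_i)_{i=0}^3$ or $(S-z_i)_{i=0}^3$ for a 4-cycle $z_0z_1z_2z_3$ of $G$.

Token graphs of connected graphs are connected [4]. Hence, if $G$ is connected and $\emptyset\ne Z\subseteq V(G)$, the tokens in each component of $G-Z$ can be rearranged arbitrarily by moves disjoint from $Z$. In particular, in any component containing a token, we can *slide* a token to a vertex with a neighbour in $Z$.

**Lemma 1.** Let $G$ be connected. A function on the edges of $F_k(G)$ that agrees on conflicting edges, and on opposite sides of product squares, is constant.

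*Proof.* It suffices to compare two edges at a configuration $A$. Let their labels be $e,f$, and induct on the distance between $e$ and $f$ in $G$. At distance zero they conflict.

Otherwise let $f'$ be the first edge of a shortest path from $f$ to $e$. Since $|f\cap f'|=1$, there is an edge labelled $f'$ at one of $A$ and $A\triangle f$. It conflicts with the edge joining these two configurations. At the same configuration there is an edge labelled $e$, equal to the original one or opposite to it in a product square. Apply induction to $e$ and $f'$. ∎

### Two models

In Sections 3–6 we take $G,H,k,l,\varphi$ as in Theorem B and identify the two token graphs through $\varphi$. Each vertex of the resulting graph $F$ then has a description in the *$G$-model* and one in the *$H$-model*. We speak of $G$-labels, $H$-far pairs, and so on. Adjacency and $\operatorname{cn}$ in $F$ do not depend on the model.

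We may *complement* a model, replacing every configuration by its complement. This preserves labels, near and far pairs, square types and $(*)$, and it exchanges sources with targets. The standard form of a product square is restored by renaming $a\leftrightarrow b$ and $c\leftrightarrow d$.

Lemmas 2–4 do not use $(*)$, so they also hold with $G$ and $H$ exchanged.

## 3. Propagation

**Lemma 2.** Let $\sigma$ be a $G$-product square. Apply to all its vertices the same $H$-move, with label disjoint from the $H$-labels of $\sigma$. The resulting square $\sigma'$ is again $G$-product.

*Proof.* Write $X'$ for the image of $X\in\sigma$. For distinct $X,Y\in\sigma$, the $H$-model shows that
$$X'\notin\sigma,\qquad X'\not\sim Y,\qquad X'\sim Y'\iff X\sim Y,\qquad \operatorname{cn}(X',Y')=\operatorname{cn}(X,Y). \tag{1}$$

Now work in the $G$-model, with $\sigma$ in standard form and $Q=\{a,b,c,d\}$. Suppose that $\sigma'$ has a near diagonal, say $U=(R+bc)'$, $V=(R+ad)'$. Put $W_1=(R+ac)'$ and $W_2=(R+bd)'$.

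Consider the three labels on the path $R+bc,\,U,\,V,\,R+ad$. If all lie in $Q$, then $\{U,V\}=\{R+ab,R+cd\}$, which is a far pair. So some $\xi\notin Q$ occurs, necessarily an even number of times. Each element of $Q$ occurs an odd number of times, and there are six occurrences in all. Thus only elements of $Q+\xi$ occur. After complementing, assume $\xi\notin R$.

One of $U,V$ contains $\xi$. By the symmetries of the standard form we may assume $U=R+b\xi$. The configuration $V$ is near both $U$ and $R+ad$ and is not in $\sigma$, so it is $R+a\xi$, $R+d\xi$ or $R+ab$.

*Case $V=R+a\xi$.* Then $U\sim V$, contrary to (1).

*Case $V=R+d\xi$.* By (N), a common neighbour of $U,V$ outside $\sigma$ has the form $R+z\xi$, or the form $R-y+bd\xi$ with $y\in R$. Only the first can be adjacent to $R+ac$, and only the second to $R+bd$. Hence $W_1=R+z\xi$ and $W_2=R-y+bd\xi$, where $y$ is adjacent to $b$ and $d$.

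The pair $W_1,W_2$ is far and has the near common neighbours $U,V$, so $\operatorname{cn}(W_1,W_2)=4$. By (1) and (F), $ad$ and $bc$ are edges. Now $a,c,y$ are common neighbours of $b,d$, so
$$\operatorname{cn}(R+bc,R+ad)=\operatorname{cn}(U,V)\ge3.$$
By (F), $bd$ is an edge. Then $U\sim V$, contrary to (1).

*Case $V=R+ab$.* A common neighbour of $U,V$ has the form $R+bz$, $R+a\xi$, or $R-y+ab\xi$ with $y\in R$. Since $W_1,W_2\notin\sigma$ are adjacent to $R+ac$ and $R+bd$ respectively, we get $W_1=R+a\xi$ and $W_2=R+bz$. Again they are far and $\operatorname{cn}(W_1,W_2)=4$, so $bc$ is an edge. Then $V\sim R+ac$, contrary to (1). ∎

**Lemma 3.** A $G$-far pair with four common neighbours is $H$-far.

*Proof.* Suppose that $B,C$ is a counterexample. In the $G$-model write $B=R+ac$, $C=R+bd$ and $Q=\{a,b,c,d\}$. The common neighbours are
$$M_1=R+ab,\quad M_2=R+ad,\quad M_3=R+cd,\quad M_4=R+bc.$$
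In the $H$-model write $B=S+p$ and $C=S+q$. Then $p\not\sim q$, and $p,q$ have exactly four common neighbours $v_1,\dots,v_4$, with $v_i$ corresponding to $M_i$.

*Step 1: in any counterexample, all $v_i$ have the same state in $S$.*

If $v_1,v_3$ have different states, then $M_1,M_3$ are $H$-far with the $H$-near common neighbours $B,C$. So $\operatorname{cn}(M_1,M_3)=4$, and $ac,bd\in E(G)$. Then $M_1\sim M_2\sim M_3$, and (N) forces $v_1,v_2,v_3$ to have the same state, a contradiction. Thus $v_1,v_3$ have the same state, and so do $v_2,v_4$.

If these two states differ, complement the $H$-model if necessary so that $v_2,v_4\in S$ and $v_1,v_3\notin S$. As above, $\operatorname{cn}(M_1,M_2)=\operatorname{cn}(M_2,M_3)=4$. Hence $\operatorname{cn}(b,d)=\operatorname{cn}(a,c)=4$ in $G$.

Choose a common neighbour $\xi\notin Q$ of $b,d$. By (N) it gives a common neighbour $D$ of $M_1,M_2$ and a common neighbour $E$ of $M_3,M_4$, neither equal to $B$ or $C$. In the $G$-model $D\triangle E=\{a,c\}$, so $\operatorname{cn}(D,E)=4$.

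In the $H$-model, $D$ consists of $S-v_2+v_1$ and one of $p,q$, while $E$ consists of $S-v_4+v_3$ and one of $p,q$. Thus $v_1,v_4\in D\setminus E$ and $v_2,v_3\in E\setminus D$. By (F), $v_1\sim v_3$. So $M_1\sim M_3$, although they are $G$-far.

*Step 2: reaching a contradiction.*

After complementing, all $v_i$ are empty. We claim that no path in $H-\{p,q\}$ joins a vertex of $S$ to some $v_i$. Otherwise slide a token along a shortest such path onto $v_i$. One of the $G$-product squares $(B,M_1,C,M_3)$ and $(B,M_2,C,M_4)$ avoids $M_i$. Lemma 2 applies to that square at every step, and produces a counterexample violating Step 1.

Since $S\neq\emptyset$, we can slide a token to a vertex $x$ outside $\{p,q,v_1,\dots,v_4\}$ with a neighbour in this set. By Lemma 2 we still have a counterexample, and we keep the notation. The claim applies to it, so we may assume $x\sim p$. Moreover $x\not\sim q$, and $p$ is the only common neighbour of $x$ and $v_i$.

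Apply $x\to p$ to $C$ and to $M_i$, obtaining $C'$ and $M_i'$. The $H$-model gives
$$\operatorname{cn}(B,M_i')=1,\qquad \operatorname{cn}(C,M_i')=2.$$
Let $g_i$ be the $G$-label of $M_iM_i'$. Since $\operatorname{cn}(B,M'_i)$ is odd, $B$ and $M_i'$ are $G$-near, so $g_i$ meets the $G$-label of $M_iB$. Also $g_i\not\subseteq Q$, because $M_i'\notin\{B,C,M_1,\dots,M_4\}$. Hence $g_i$ is disjoint from the $G$-label of $M_iC$.

Thus $C,M_i'$ are $G$-far with two common neighbours, and $(C,M_i,M_i',C')$ is $G$-product. So every $g_i$ equals the $G$-label of $CC'$. This label meets $Q$, yet it is disjoint from the labels of all the edges $M_iC$, which cover $Q$. This is a contradiction. ∎

## 4. Product squares cannot become circular

**Lemma 4.** Let $\sigma=(X_0,X_1,X_2,X_3)$ be a $G$-product square with $X_i=S+z_i$ in the $H$-model. Put $Z=\{z_0,z_1,z_2,z_3\}$, and suppose that $x\in S$ has a neighbour in $Z$. Then:

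1. no other vertex of $S$ has a neighbour in $Z$;
2. some $\tilde x\notin S\cup Z$ is adjacent to $x$ and to a vertex of $Z$;
3. some square is $H$-product and $G$-circular.

*Proof.* The diagonals of $\sigma$ are nonadjacent pairs, and by Lemma 3 both have $\operatorname{cn}=2$. So $Z$ induces a 4-cycle whose opposite vertices have no common neighbour outside $Z$. Assume $x\sim z_0$. Then $x\not\sim z_2$.

In the $H$-model put
$$T=S-x,\qquad Y_i=T+z_0z_i\quad(i=1,2,3),\qquad Y^*=T+z_1z_3.$$
From (N) and (F) we obtain two facts.

- **(a)** For $i=1,3$, the square $\sigma_i=(X_2,X_i,Y_i,Y_2)$ is $H$-product and both its diagonals have $\operatorname{cn}=2$. It is therefore $G$-product or $G$-circular.
- **(b)** The common neighbours of $Y_1,Y_3$ are exactly $Y_2$ and $Y^*$. Also $\operatorname{cn}(Y_2,Y^*)=4$, and $Y^*$ is adjacent to neither $X_0$ nor $X_2$.

In the $G$-model write
$$X_2=R+ac,\quad X_1=R+bc,\quad X_0=R+bd,\quad X_3=R+ad,\quad Q=\{a,b,c,d\}.$$
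Let $g$ be the $G$-label of $X_2Y_2$. We may complement the $G$-model. We may also exchange $z_1\leftrightarrow z_3$, $a\leftrightarrow c$ and $b\leftrightarrow d$ simultaneously.

*Suppose $g\cap Q=\emptyset$.* By (a), $Y_i=X_i\triangle g$ for $i=1,2,3$. Then $X_0\triangle g$ is a second common neighbour of $Y_1,Y_3$, so it is $Y^*$. It is adjacent to $X_0$, contrary to (b).

*Suppose $g\subseteq Q$.* We may assume $Y_2=R+ab$. Both $\sigma_i$ are then $G$-circular, so
$$Y_1=R-\xi+abc\quad(\xi\in R),\qquad Y_3=R+a\eta\quad(\eta\notin R\cup Q).$$
This pair is far, and the partner of $Y_2$ is $Y^*=R-\xi+ac\eta$. Since $\operatorname{cn}(Y_2,Y^*)=4$, we have $\xi\sim\eta$. Then $Y^*\sim X_2$, contrary to (b).

*Therefore $|g\cap Q|=1$.* By the symmetries above, we may assume $Y_2=R+a\xi$ with $\xi\notin R\cup Q$ and $\xi\sim c$. By (a), $\sigma_1$ is $G$-product and $\sigma_3$ is $G$-circular. This proves assertion 3, and gives
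$$Y_1=R+b\xi,\qquad Y_3=R+a\eta,\qquad \eta\sim d,\quad\eta\sim\xi.$$
If $\eta\ne b$, then $Y_1,Y_3$ are far, so $Y^*=R+b\eta\sim X_0$, contrary to (b). Thus $Y_3=R+ab$, and $b\,d\,c\,\xi$ is a 4-cycle of $G$.

It follows that $X_1=R+bc$ and $W=R+d\xi$ have the four common neighbours $X_0$, $Y_1$, $R+cd$ and $R+c\xi$. By Lemma 3, $X_1$ and $W$ are $H$-far. The $H$-moves from $X_1$ to $X_0$ and to $Y_1$ are $z_1\to z_0$ and $x\to z_0$. So in the $H$-model
$$W=T+z_0\tilde x,$$
where $\tilde x\notin S\cup\{z_0,z_1\}$ is adjacent to $x$ and $z_1$. Since $x\not\sim z_2$ and $z_1\not\sim z_3$, we have $\tilde x\notin Z$. This proves assertion 2.

Finally, the unordered pair $\{R+ab,R+cd\}$ of vertices of $F$ is determined by $\sigma$: it is unaffected by our renamings and complementations. In the $H$-model, $R+ab$ is $T+z_0z_3$, while $R+cd$ is $T+x\tilde x$ or $T+z_1\tilde x$. Exactly one member of the pair has two tokens on $Z$, and its part outside $Z$ is $S-x$. So $\sigma$ determines $x$, which proves assertion 1. ∎

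**Proposition 5.** Under $(*)$, no square is product in one model and circular in the other.

*Proof.* Suppose that $\sigma$ is $G$-product and $H$-circular. After complementing, it has the form $(S+z_i)$ in the $H$-model, with $|S|=l-1\ge1$. By Lemma 2 it remains $G$-product under every rearrangement of $S$ within the components of $H-Z$.

Slide a token to a vertex $x$ with a neighbour in $Z$, and take $\tilde x$ from Lemma 4. Then $m\ge6$, so $(*)$ gives $|S|\ge2$. If the component of $x$ in $H-Z$ contains a second token, arrange that both $x$ and $\tilde x$ are occupied. Otherwise slide a token in another component to a vertex with a neighbour in $Z$. Both outcomes contradict Lemma 4(1).

Now suppose that a square is $H$-product and $G$-circular. Complement and slide a token as above, with the models exchanged. Lemma 4(3) gives a square that is $G$-product and $H$-circular, which we have just excluded. ∎

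## 5. Removing twists

Call a square *bad* if it is product in exactly one model. By Proposition 5 it is twisted in the other. That such squares come from twin cuts and can be removed by switches is due to [5]. Our preceding results allow a short proof, which we include.

**Lemma 6.** Let $\sigma$ be bad. In the $H$-model, one diagonal of $\sigma$ is $\{R+pq,R+vv'\}$ for a 4-cycle $p\,v\,q\,v'$ such that:

1. the $G$-partner pairs of this diagonal are $\{R+pv,R+qv\}$ and $\{R+pv',R+qv'\}$;
2. $p\not\sim q$, and the only common neighbours of $p,q$ are $v,v'$;
3. $v,v'$ are twins.

*Proof.* One diagonal of $\sigma$ is far in both models and has four common neighbours, which the two models pair differently. This gives assertion 1 after naming the vertices. The pair $R+pv,\ R+qv$ is $G$-far and $H$-near, so Lemma 3 and (N) give assertion 2.

Suppose that assertion 3 fails. By symmetry, some $x\notin\{p,q,v,v'\}$ is adjacent to $v$ but not to $v'$. Complementing the $H$-model preserves assertion 1, so assume $x\notin R$. Put
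$$B=R+pq,\qquad C=R+vv',\qquad D=R+xv'.$$

The square $(C,R+pv,R+px,D)$ is $H$-product, and $\operatorname{cn}(C,R+px)=2$. If $D$ and $R+pv$ were $G$-near, this square would be $G$-twisted with far diagonal $\{C,R+px\}$, which is impossible. So $D$ is $G$-far from $R+pv$, and likewise from $R+qv$.

By assertion 1, the $G$-label $g$ of $CD$ is therefore disjoint from the four vertices of $G$ on which $B$ and $C$ differ. The same $G$-move can be applied to $B$, $C$ and their common neighbours. Denote it by $X\mapsto X^g$.

The $G$-product square $(C,R+pv',(R+pv')^g,D)$ has the $H$-near diagonal $\{R+pv',D\}$, so it is $H$-twisted. By (N),
$$(R+pv')^g=(R+v')-w+px$$
for a common neighbour $w\in R+v'$ of $p$ and $x$. Since $x\not\sim v'$, we have $w\in R$. As $B^g$ is adjacent both to this configuration and to $B$, (F) shows that the source of the $H$-move from $B$ to $B^g$ lies in $\{w,q\}$.

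Exchanging $p$ and $q$, the same source lies in $\{w',p\}$ for some neighbour $w'\in R$ of $q$. Hence $w=w'$, contrary to assertion 2. ∎

**Proposition 7.** After composing $\varphi$ with a product of switches of $F_l(H)$, there are no bad squares.

*Proof.* Among all such compositions, choose one that minimizes the number of bad $H$-product squares. Suppose that a bad square remains, and take $p,v,q,v'$ from Lemma 6. Let $N$ be the set of common neighbours of $v,v'$, and put $H_0=H-\{v,v'\}$.

We describe configurations in the $H$-model, and write $\chi(X)\in\mathbb Z^{V(G)}$ for the indicator vector of $X$ in the $G$-model. For $T\in F_{l-1}(H_0)$ define
$$\delta(T)=\chi(T+v')-\chi(T+v)\neq 0.$$

**(a)** *The pair $T+v,\ T+v'$ is $G$-near.*

It has a common neighbour by (N). If it were $G$-far, it would be the $H$-near diagonal of a bad square. Apply Lemma 6 to that square, with $\{v,v'\}$ in the role of $\{p,q\}$. We obtain that $v\not\sim v'$, that $N=\{p,q\}$, and that $p,q$ are twins. Together with Lemma 6(2),(3) for the original square, this forces $H\cong C_4$, contrary to $(*)$.

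**(b)** *For distinct $r,s\in N$ and any $(l-2)$-set $R$ avoiding $v,v',r,s$, we have $\delta(R+r)=\pm\delta(R+s)$. The sign is $+$ exactly when both models pair the common neighbours of $R+vv'$ and $R+rs$ in the same way.*

Indeed, this pair is $G$-far by Lemma 3. The $\chi$-vectors of its four common neighbours form a parallelogram whose diagonals are the $G$-partner pairs. By (a), $\{R+rv,R+rv'\}$ and $\{R+sv,R+sv'\}$ are opposite sides. The sign is $+$ exactly when $R+rv$ and $R+sv'$ are $G$-partners.

**(c)** *If $T\triangle T'$ is an edge $xy$ of $H_0$, then $\delta(T)=\delta(T')$.*

It suffices to find $r\in N\setminus\{x,y\}$ such that no $H$-product square with labels $xy,vr$ or $xy,v'r$ is bad. For then the two-edge path from $T+v$ to $T+v'$ given by $r$ is carried to the corresponding path for $T'$ across two $G$-product squares, which preserves $\delta$.

If $p\in\{x,y\}$, then by Lemma 6(2) the vertex $q$ is neither equal nor adjacent to $x$ or $y$. The labels of a bad square lie on a 4-cycle, so $r=q$ works. The case $q\in\{x,y\}$ is symmetric.

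Otherwise suppose that $r\in\{p,q\}$ fails. Up to exchanging $x,y$ and exchanging $v,v'$, Lemma 6 gives the 4-cycle $v\,r\,x\,y$. One of its opposite pairs is nonadjacent with exactly two common neighbours. This pair is not $\{r,y\}$, which has the common neighbours $v,v',x$. So $x\notin N$ and $y\in N$. Thus $r$ is adjacent to the unique end of $xy$ outside $N$. By Lemma 6(2), this cannot hold for both $p$ and $q$. This proves (c).

Making $N$ a clique turns $H_0$ into a connected graph. By (b) and (c), $\delta$ therefore takes only values $\pm\delta_0$ for a fixed vector $\delta_0$, and it is constant on components of $F_{l-1}(H_0)$. Both signs occur, by (b) and Lemma 6(1), so $\{v,v'\}$ is a twin cut.

Apply the switch on $\{T:\delta(T)=-\delta_0\}$. Now $\delta$ is constant. By (b), no $H$-product square with labels $vr,v's$, where $r,s\in N$, is bad. Previously at least one was.

In any other $H$-product square, consider the configurations containing exactly one of $v,v'$. Their parts in $H_0$ lie in a single component of $F_{l-1}(H_0)$. So the switch acts on the square as the identity or as $(v\,v')$. It therefore permutes these other squares, and the number of bad ones among them is unchanged. This contradicts minimality. ∎

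## 6. Sources and targets: proof of Theorem B

By Proposition 7 we may assume that the two models have the same product squares. They then have the same conflicts. In each model, a conflicting pair shares either its source or its target. Give the conflict the sign $+$ if the same alternative holds in both models, and the sign $-$ otherwise.

**Lemma 8.** All conflicts involving a given edge have the same sign.

*Proof.* In either model write the edge as $A=S+u$, $B=S+v$. The edges conflicting with it fall into two classes, according to whether their label contains $u$ or $v$. The same-source conflicts are those of class $u$ at $A$ and those of class $v$ at $B$. It thus suffices to show that being in the same class does not depend on the model.

Two edges at the same end of $AB$ are in the same class exactly when they conflict. So consider edges $DA$ and $BE$ at different ends.

- If they are in different classes, the walk $D,A,B,E$ moves a single token or a single empty position. Then $D,E$ are equal or near.
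- If they are in the same class, the three labels form a star $K_{1,3}$ carrying two tokens. Then $D,E$ are far.

Suppose that the second alternative holds in the $H$-model and the first in the $G$-model; the opposite case is symmetric. The six placements of two tokens on the star extend the walk to a hexagon. Its consecutive edges conflict, and its $H$-labels are $h_1,h_2,h_3,h_1,h_2,h_3$.

In the $G$-model, $D,E$ are near. So each half of the hexagon between them moves a single token or a single empty position. If the halves were of different kinds, the two neighbours of $D$ would have the forms $(D\cap E)+x$ and $(D\cup E)-y$, with $x\notin D\cup E$ and $y\in D\cap E$. They would be far, although the two edges at $D$ conflict.

After complementing, the hexagon is therefore $(T+z_i)_{i=0}^5$ for a 6-cycle of $G$. Slide a token of $T$ to a vertex $x$ with a neighbour on this cycle, say $z_0$. Each step carries the hexagon across product squares, so its $H$-labels do not change.

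The move $x\to z_0$ is now available at $T+z_1,\dots,T+z_5$, and forms product squares with the four hexagon edges between them. Hence it has the same $H$-label at all five configurations, and this label is disjoint from $h_1,h_2,h_3$. But at $T+z_1$ it conflicts with $z_1\to z_0$, whose $H$-label is one of the $h_i$. This is a contradiction. ∎

Since $G$ is connected and $n\ge3$, every edge of $F$ is involved in a conflict. So each edge has a well-defined sign.

**Lemma 9.** All edges have the same sign.

*Proof.* By Lemma 1 it suffices to compare opposite sides of a product square. Take the square in standard form in the $G$-model, and consider its two sides labelled $ab$. Choose an edge $f\ne ab$ of $G$ meeting $ab$.

Suppose first that $f$ is disjoint from $cd$. The move along $cd$ carries a conflict between one side and an edge labelled $f$ to a conflict involving the other side. It does so across product squares, so the moves are unchanged in both models and the signs agree.

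Otherwise we may assume $f=ac$. In the $G$-model, the edge from $R+bc$ to $U=R+ab$ has a same-target conflict with one side. The edge from $R+ad$ to $V=R+cd$ has a same-source conflict with the other.

Write the square correspondingly in the $H$-model, using primed letters. Each of these two edges conflicts with both sides of the square at its corner, so its $H$-label meets both $a'b'$ and $c'd'$. Since $U\ne V$, it follows that
$$\{U,V\}=\{R'+a'b',\ R'+c'd'\}.$$
If $U=R'+a'b'$, both signs are $+$. Otherwise both are $-$. ∎

*Proof of Theorem B.* We show that $G$-near pairs are $H$-near. For this purpose we may complement the $H$-model, so assume that all signs are $+$.

Let $A=T+u_0$ and $B=T+u_r$ in the $G$-model, and choose a path $u_0u_1\dots u_r$ in $G$. We pass from $A$ to $B$ by making each move $\mu_i:u_{i-1}\to u_i$ once. Any order is legal if it satisfies the following rule for $0<i<r$:

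> $\mu_i$ precedes $\mu_{i+1}$ if $u_i\notin T$, and follows it if $u_i\in T$.

These orders are the linear extensions of a poset whose Hasse diagram is a path. Any two are related by exchanges of consecutive incomparable elements. Such elements have disjoint labels, so each exchange takes place across a product square. Hence the $H$-move $s_i\to t_i$ corresponding to $\mu_i$ does not depend on the order.

For each $0<i<r$, some linear extension makes $\mu_i$ and $\mu_{i+1}$ consecutive, since one covers the other. At the configuration between them, the two outgoing moves have the same source if $u_i\notin T$, and the same target if $u_i\in T$. The same holds in the $H$-model, and in both cases it says that $t_i=s_{i+1}$.

The difference of the $H$-indicator vectors of $B$ and $A$ therefore telescopes:
$$\sum_{i=1}^r(\mathbf e_{t_i}-\mathbf e_{s_i})=\mathbf e_{t_r}-\mathbf e_{s_1}.$$
So $A,B$ are $H$-near. The converse follows by symmetry.

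Thus the switched map is an isomorphism of the Johnson graphs $J(n,k)=F_k(K_n)$ and $J(m,l)$. The maximal cliques of $J(n,k)$ have sizes $k+1$ and $n-k+1$, so $m=n$ and $l\in\{k,n-k\}$. Every automorphism of $J(n,k)$ is induced by a permutation of the ground set, possibly followed by complementation when $n=2k$ [1, Theorem 9.1.2].

Our map is therefore induced, up to complementation, by a bijection $\pi:V(G)\to V(H)$. Every pair of vertices is the symmetric difference of two configurations, so $\pi$ preserves edges and non-edges. Undoing the switches completes the proof. ∎

## 7. Disconnected graphs: proof of Theorem A

A connected graph with at least two vertices is *prime* if it is not a Cartesian product of two smaller graphs. By the Sabidussi–Vizing theorem [10, 11], every connected graph has a unique factorization into primes, up to order and isomorphism. Luo and Hu [9] use primality to treat disconnected graphs for $k=2$. We combine it with a summation over all configurations.

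**Lemma 10.** If $X$ is connected and $2\le j\le|X|-2$, then $F_j(X)$ is prime.

*Proof.* Suppose it is a product of two smaller graphs, and colour each edge by its factor. In a Cartesian product, opposite sides of any square have the same colour. Also, a path with two edges of different colours lies in a unique square, and both diagonals of that square have $\operatorname{cn}=2$.

Both colours occur, so by Lemma 1 some two conflicting edges have different colours. The square containing them is neither product nor twisted, so it is circular. After complementing it is $(S+z_i)_{i=0}^3$, with alternating colours.

Slide a token of $S$ to a vertex $x$ adjacent to the cycle, say to $z_0$. This preserves the colours. Put $Y_i=S-x+z_0z_i$ for $i=1,2,3$, and $Y^*=S-x+z_1z_3$. The edges $Y_1Y_2$ and $Y_2Y_3$ have different colours, being opposite to consecutive sides of our square. But they lie in the square $(Y_1,Y_2,Y_3,Y^*)$, and $\operatorname{cn}(Y_2,Y^*)=4$. This is a contradiction. ∎

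*Proof of Theorem A.* Counting configurations gives $|G|=|H|=n$. After complementing, assume $3\le k\le n/2$.

For a prime graph $P$ and a connected graph $K$, let $\nu_P(K)$ be the multiplicity of $P$ in the factorization of $K$. Let $K_A$ be the component of $F_k(G)$ containing $A$. It is the Cartesian product of the graphs $F_{|A\cap V(Y)|}(Y)$ over the components $Y$ of $G$. Therefore
$$\sum_A\nu_P(K_A)=\sum_Yw_P(Y),\qquad w_P(Y):=\sum_{i=0}^{\min(k,|Y|)}\binom{|Y|}{i}\binom{n-|Y|}{k-i}\nu_P(F_i(Y)). \tag{2}$$
The left side is an isomorphism invariant of $F_k(G)$.

Suppose that $G\not\cong H$. Let $X$ be a connected graph of largest order $r$ that occurs with different multiplicities as a component of $G$ and of $H$. Since $|G|=|H|$, we have $r\ge2$. Put
$$j=\min(k,\lfloor r/2\rfloor),\qquad P=F_j(X).$$
The graph $P$ is prime, by Lemma 10 if $r\ge4$ and because it has two or three vertices otherwise. Since $0\le k-j\le n-r$, we have $w_P(X)>0$.

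Let $Y$ be connected, with $|Y|\le r$ and $w_P(Y)>0$. Then $P$ is a factor of $F_i(Y)$ for some $1\le i\le k$, so
$$\binom rj\le\binom{|Y|}{i}\le\binom ri\le\binom rj.$$
Hence $|Y|=r$, $i\in\{j,r-j\}$, and $F_j(Y)\cong F_j(X)$. We claim that $Y\cong X$.

- If $j=1$, this is immediate.
- If $j=2$, then $r\le5$ because $k\ge3$. Either both graphs are $C_4$, or Theorem B applies.
- If $j\ge3$, then $j\le r-3$, and Theorem B applies.

So among components of order at most $r$, only copies of $X$ contribute to (2). Larger components contribute equally for $G$ and $H$. The invariant (2) thus differs for $G$ and $H$, a contradiction. ∎

## 8. Proof of Corollary C

Let $\Sigma$ be the group generated by the switches. Let $I$ be the group generated by $\operatorname{Aut}G$ and, if $n=2k$, complementation. Then $I$ is $\operatorname{Aut}G$ or $\operatorname{Aut}G\times\mathbb Z_2$, of order $\epsilon|\operatorname{Aut}G|$. Theorem B gives $\operatorname{Aut}F_k(G)=\Sigma I$. It remains to compute $|\Sigma|$ and $|\Sigma\cap I|$.

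We use two observations, also found in [3]. First, distinct twin cuts are disjoint. Indeed, if $v$ has two twins $v',v''$, then $v''$ lies in or is adjacent to every component of $G-\{v,v'\}$, so that graph is connected.

Second, one twin cut $P$ does not separate the vertices of another twin cut $P'$. Otherwise both vertices of $P'$ have neighbourhood exactly $P$. Then $P'$ must separate the vertices of $P$, and $G\cong C_4$, whereas $n\geq6$.

Thus a switch at one cut preserves the number of tokens on every other cut $P$ and on each component of $G-P$. The switches therefore commute and act independently, and $|\Sigma|=\prod_P2^{s_P}$.

Elements of $\Sigma$ preserve $|A\cap P|$ for every twin cut $P$, and preserve the state of every vertex outside the twin cuts. If an element of $\Sigma$ is induced by $\pi\in\operatorname{Aut}G$, then $\pi$ is consequently a product of transpositions of twin cuts. Conversely, all such products lie in $\Sigma$.

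No element of $I$ involving complementation lies in $\Sigma$. This is clear if there is no twin cut. If $P$ is a twin cut, it would give $|A\cap P|+|A\cap\pi^{-1}P|=2$ for every $k$-set $A$, which forces $n\le4$.

Hence $|\Sigma\cap I|=\prod_P2$, and the formula follows from $|\Sigma I|=|\Sigma||I|/|\Sigma\cap I|$. ∎
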